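\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Betti numbers and rigidity of nearly $G_2$ and nearly K\"ahler $6$-manifolds under weak curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact nearly K\"ahler $6$-manifold of nonnegative sectional curvature has $b_3=0$ unless it is covered by the homogeneous $S^3\times S^3$. We also find the optimal lower bounds on the Weyl curvature that force $b_2=0$ on nearly $G_2$ manifolds, and $b_2=0$ or $b_3=0$ on nearly K\"ahler $6$-manifolds, and we classify the borderline cases. For $b_3$ of nearly $G_2$ manifolds we improve the known bounds. Finally, a maximum principle for the Weyl tensor characterizes the homogeneous nearly K\"ahler $6$-manifolds by sharp one-sided curvature inequalities.
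\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Nearly K\"ahler $6$-manifolds and nearly $G_2$ manifolds are Einstein. We scale them so that $\operatorname{Ric}=(n-1)g$, and we let $\delta\le K\le\Delta$ be bounds for the sectional curvature. Iliashenko~\cite{I} showed that $b_2$ or $b_3$ vanishes under suitable lower bounds for the operators $\hat W$ and $\mathring W$ defined by the Weyl tensor, and deduced criteria in terms of $\delta$ and $\Delta$. For instance, $b_3=0$ in the nearly K\"ahler case if $\delta\ge\frac14$ or $\Delta\le\frac{17}8$. The homogeneous $S^3\times S^3$, which has $b_3=2$, satisfies $0\le K\le\frac94$. One aim of this paper is to close both gaps.

Two later developments bear on these questions. Li, Matinpour and Petersen~\cite{LMP1,LMP2} proved general vanishing theorems under pinching by the scalar curvature. For our manifolds these give $b_2=b_3=0$ if $\delta\ge\frac{n-1}{n+2}$, and $b_2=0$ if $\Delta\le\frac{4(n-1)}{n+2}$. Moroianu, Semmelmann and Weingart~\cite[Section 2]{MSW} adapted a method of Gray~\cite{Gr} to show that a compact strict nearly K\"ahler manifold is locally homogeneous if its \emph{canonical connection} has nonnegative sectional curvature. In dimension $6$ this hypothesis reads
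\begin{equation}\label{eq:MSW}
K(X,Y)\ge\tfrac14\bigl(1-\omega(X,Y)^2\bigr)\quad\text{for all orthonormal }X,Y.
\end{equation}
It covers the range $\delta\ge\frac14$, but it does not follow from $K>0$.

\subsection{Organization of the paper and main results}

In Section~\ref{sec:est} we prove new pointwise estimates for $\hat W$ and $\mathring W$. In Sections~\ref{sec:weit}--\ref{sec:nk} we combine them with Weitzenb\"ock formulas in which we keep the part of the gradient term that is forced by the torsion. The main result is the following.

\medskip\noindent\textbf{Theorem~\ref{thm:nonneg}.}
\emph{A compact nearly K\"ahler $6$-manifold with $K\ge0$ either has $b_3=0$ or is covered by the homogeneous $S^3\times S^3$. If $K>0$, then $b_3=0$.}
\medskip

In particular, the sign of the Euler characteristic predicted by Hopf is correct for these manifolds (Corollary~\ref{cor:hopf}). By contrast, a Riemannian metric with $K>0$ on $S^3\times S^3$ has recently been announced in~\cite{GFL}.

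The table lists all our vanishing criteria. Each inequality is sufficient on its own. The earlier ones are from~\cite{I} unless marked otherwise. A star means that the constant is optimal.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|}
\hline
Conclusion & Earlier condition & New condition & Theorem\\
\hline\hline
Nearly $G_2$, $b_2=0$ & $\hat W\ge-10$ on $\Omega^2_{14}$ & $\hat W>-\frac{32}3$ \ $(\star)$ & \ref{thm:g2b2}\\
 & $\Delta\le\frac83$ \cite{LMP2} & $\Delta\le\frac{47}{15}$ & \ref{thm:g2b2sec}\\
 & $10\Delta-4\delta\le36$ & $10\Delta-4\delta\le38$ & \ref{thm:g2b2sec}\\
\hline
Nearly $G_2$, $b_3=0$ & $\mathring W\ge-6$ on $\mathcal S^2_0$ & $\mathring W>-\frac{48}7$ & \ref{thm:g2b3}\\
 & $\delta\ge\frac17$ & $\delta>\frac1{49}$ & \ref{thm:g2b3}\\
 & $\Delta\le\frac{11}5$ & $\Delta<\frac{83}{35}$ & \ref{thm:g2b3}\\
\hline
Nearly K\"ahler, $b_2=0$ & $\hat W\ge-8$ on $\Omega^2_8$ & $\hat W>-9$ \ $(\star)$ & \ref{thm:nkb2}\\
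 & $\Delta\le\frac52$ \cite{LMP2} & $\Delta\le\frac{13}4$ & \ref{thm:nkb2}\\
 & $\Delta-2\delta\le3$ & $\Delta-2\delta<\frac72$ & \ref{thm:nkb2}\\
\hline
Nearly K\"ahler, $b_3=0$ & $\mathring W\ge-\frac92$ on $\mathcal S^2_-$ & $\mathring W>-5$ \ $(\star)$ & \ref{thm:nkb3}\\
 & $\delta\ge\frac14$ & $\delta>0$ \ $(\star)$ & \ref{thm:nonneg}\\
 & $\Delta\le\frac{17}8$ & $\Delta<\frac94$ \ $(\star)$ & \ref{thm:rigid}\\
\hline
\end{tabular}
\end{center}

Each remaining criterion of~\cite{I} implies one in the third column. In every starred case we also treat the weak inequality. The only exceptions are then covered by the Aloff--Wallach space $N_{1,1}$, by $\CP^3$ or the flag manifold $F_{1,2}$, or by $S^3\times S^3$. We do not claim that the other constants are optimal. In particular, we do not know whether $\frac1{49}$ can be replaced by $0$.

The last line of the table comes from a classification up to isometry.

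\medskip\noindent\textbf{Theorem~\ref{thm:rigid}.}
\emph{Let $\widetilde M$ be the universal cover of a compact nearly K\"ahler $6$-manifold.
\begin{itemize}
\item[(a)] $\widetilde M$ is one of the homogeneous spaces $S^6$, $\CP^3$, $F_{1,2}$, $S^3\times S^3$ if and only if $K(X,Y)+K(X,JY)\ge\frac12$ whenever $X,JX,Y$ are orthonormal.
\item[(b)] If the holomorphic sectional curvature is at least $\frac25$, then $\widetilde M$ is $S^6$ or $\CP^3$.
\item[(c)] If $K\le\frac94$, or if the holomorphic sectional curvature is at most $2$, then $\widetilde M$ is $S^6$ or $S^3\times S^3$.
\end{itemize}}

Part (a) weakens the hypothesis~\eqref{eq:MSW} in dimension $6$. It is an analogue of the theorem of Mok and Zhong~\cite{MZ} for K\"ahler--Einstein metrics. Sphere theorems of type (b) go back to Sekigawa and Sato~\cite{SS}, whose bound, to our knowledge, is $\frac12$ in this scaling. In Section~\ref{sec:ex} we check on the homogeneous examples that the constants $\frac25$, $\frac94$, $2$ and the starred constants are attained.

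\subsection{Notation}

The manifold $(M^n,g)$ is always compact and connected, with $\operatorname{Ric}=(n-1)g$. Either $n=6$ and $M$ is strictly nearly K\"ahler with $\mathrm{SU}(3)$-structure $(J,\omega,\psi^\pm)$, or $n=7$ and $M$ is nearly $G_2$ with $d\varphi=4\psi$, where $\psi=\star\varphi$. The universal cover $\widetilde M\to M$ is finite, so $b_k(M)\le b_k(\widetilde M)$. The names $S^6$, $\CP^3$, $F_{1,2}$, $S^3\times S^3$ refer to the homogeneous nearly K\"ahler metrics.

Our sign conventions are those of~\cite{I}. Tensor components refer to an orthonormal frame, repeated tensor indices are summed, and $\langle\cdot,\cdot\rangle$ is the full contraction, also for forms. We put $X\wedge Y=X\otimes Y-Y\otimes X$ and identify $2$-tensors with endomorphisms. For the Weyl tensor $W$ we set
\[
(\hat W\beta)_{ij}=W_{ijkl}\beta_{kl},\qquad(\mathring Wh)_{ij}=W_{kilj}h_{kl},\qquad w(X,Y)=W(X,Y,Y,X).
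\]
Thus $K(X,Y)=1+w(X,Y)$ for orthonormal $X,Y$.

We write $\g$ for $\Omega^2_8\cong\su(3)$ if $n=6$, and for $\Omega^2_{14}\cong\g_2$ if $n=7$. The traceless symmetric $2$-tensors form $\mathcal S^2_0$. For $n=6$, those that anticommute with $J$ form $\mathcal S^2_-$. The tensor $W$ has zero Ricci contraction and lies in $\g$ in each pair of indices~\cite[Sections 4.2 and 5.4]{I}.

\section{Curvature estimates}\label{sec:est}

This section is pointwise. Put $\mu=1-\delta\ge0$ and $\kappa=\Delta-1\ge0$, so that $-\mu\le w\le\kappa$ on orthonormal pairs. We first recall the known estimates, which build on~\cite{BK}.

\begin{prop}[{\cite[Section 2]{I}}]\label{prop:old}
On $\g$ we have $\hat W\ge2-\frac13(10\Delta-4\delta)$, and for $n=6$ also $\hat W\ge-2-2(\Delta-2\delta)$. On $\mathcal S^2_0$ we have $\mathring W\ge-n\mu$ and $\mathring W\ge-(n-2)\kappa$.
\end{prop}

Define a symmetric form on $2$-forms by $W[X\wedge Y,Z\wedge U]=W(X,Y,U,Z)$, and write $W[\beta]=W[\beta,\beta]$. Then $W[X\wedge Y]=w(X,Y)$ and $\langle\hat W\beta,\beta\rangle=-4W[\beta]$.

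For $n=6$, an orthonormal frame $e_1,f_1,e_2,f_2,e_3,f_3$ is \emph{adapted} if $f_i=Je_i$. For $n=7$ we add a vector $e_7$ and require
\[
\varphi=e_7\wedge\omega+\psi^+,\qquad\omega=\sum_ie_i\wedge f_i,\qquad\psi^+=\operatorname{Re}\bigwedge_{i=1}^3\bigl(e_i+\sqrt{-1}f_i\bigr).
\]
In that case $J$ denotes the complex structure on $e_7^\perp$ with $Je_i=f_i$. In an adapted frame put
\[
\sigma_i=e_i\wedge f_i,\qquad H_i=W[\sigma_i],\qquad B_{ij}=W[\sigma_i,\sigma_j].
\]
In this section $\{i,j,l\}=\{1,2,3\}$, and all sums are written out. Since $\omega\perp\g$ in both dimensions,
\begin{equation}\label{eq:rows}
H_i+B_{ij}+B_{il}=0,\qquad\text{and hence}\qquad2B_{ij}=H_l-H_i-H_j.
\end{equation}

\subsection{Estimates for $\hat W$}

\begin{thm}\label{thm:hat}
On $\g$ we have $\hat W\ge-4\kappa$ if $n=6$, and $\hat W\ge-5\kappa$ if $n=7$.
\end{thm}

\begin{proof}
Let $\beta\in\g$. By the maximal torus theorem there is an adapted frame in which $\beta=\sum\lambda_i\sigma_i$, with $\sum\lambda_i=0$ and $\lambda_1\ge\lambda_2\ge\lambda_3$. Put $p=\lambda_1-\lambda_2$ and $q=\lambda_2-\lambda_3$. Since $\beta-\lambda_2\omega=p\sigma_1-q\sigma_3$, we have
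\begin{equation}\label{eq:pq}
W[\beta]=H_1p^2+H_3q^2-2B_{13}pq,\qquad(p+q)^2\le2\sum\lambda_i^2=|\beta|^2 .
\end{equation}
Set $k_l=0$ if $n=6$, and $k_l=\frac12\bigl(w(e_7,e_l)+w(e_7,f_l)\bigr)$ if $n=7$. Then $k_1+k_2+k_3=0$.

For $t,s\ge0$ and $x\in\{\pm e_j,\pm f_j\}$, let $X=\sqrt t\,e_i+\sqrt s\,x$ and $Y_\pm=\sqrt t\,f_i\pm\sqrt s\,Jx$. Then
\[
X\wedge Y_\pm=t\sigma_i\pm s\sigma_j+\sqrt{ts}\,\rho_\pm,\qquad\rho_\pm=x\wedge f_i\pm e_i\wedge Jx .
\]
We average over the four values of $x$. Terms linear in $\rho_\pm$ cancel.

The mean of $W[\rho_-]$ is $k_l$. For $n=6$ this holds because $\rho_-$ has type $(2,0)+(0,2)$. For $n=7$ we have $\rho_-=y\lrcorner\psi^+$, where $y$ runs through $\pm e_l,\pm f_l$. As $y\lrcorner\varphi=y\lrcorner\psi^+-e_7\wedge Jy$ is orthogonal to $\g$, we get $W[\rho_-]=w(e_7,Jy)$, which has mean $k_l$.

Next, $W[\rho_+]-W[\rho_-]=4W(x,f_i,Jx,e_i)$. By the Bianchi identity, the values of $W(x,f_i,Jx,e_i)$ at $x$ and at $Jx$ add up to $B_{ij}$. So the mean of $W[\rho_+]$ is $k_l+2B_{ij}$. The bound $w(X,Y_\pm)\le\kappa(t+s)^2$ now gives
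\begin{align}
H_it^2+H_js^2+ts(k_l-2B_{ij})&\le\kappa(t+s)^2,\label{eq:minus}\\
H_it^2+H_js^2+ts(k_l+4B_{ij})&\le\kappa(t+s)^2.\label{eq:plus}
\end{align}
From~\eqref{eq:minus} with $(i,j,t,s)=(1,3,p,q)$ we obtain
\begin{equation}\label{eq:first}
W[\beta]+pq\,k_2\le\kappa(p+q)^2 .
\end{equation}
By~\eqref{eq:pq}, this settles the case $n=6$ and the case $pq=0$.

Now let $n=7$ and $pq>0$. Apply~\eqref{eq:plus} with $(i,j)=(1,2)$, $t^2=p(p+q)$, and with $(i,j)=(3,2)$, $t^2=q(p+q)$. In both cases choose $s$ so that $ts=\frac27pq$. The two values of $s^2$ add up to $\frac4{49}pq$. Add these two inequalities and $\frac3{49}pq$ times the inequality $H_2\le\kappa$. The left side is
\[
H_1p(p+q)+H_3q(p+q)+\tfrac17pq\,H_2+\tfrac87pq(B_{12}+B_{23})+\tfrac27pq(k_1+k_3).
\]
Simplifying with~\eqref{eq:rows} and~\eqref{eq:pq}, we find
\begin{equation}\label{eq:second}
W[\beta]-\tfrac27pq\,k_2\le\kappa\bigl((p+q)^2+\tfrac97pq\bigr).
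\end{equation}
Taking $\frac29$ of~\eqref{eq:first} plus $\frac79$ of~\eqref{eq:second} gives $W[\beta]\le\kappa\bigl((p+q)^2+pq\bigr)\le\frac54\kappa|\beta|^2$.
\end{proof}

\subsection{Estimates for $\mathring W$}

Let $n=6$. Then $W$ has the symmetries of a K\"ahler curvature tensor, since $W(JX,JY,\cdot,\cdot)=W(X,Y,\cdot,\cdot)$. We put
\begin{equation}\label{eq:HBC}
\begin{gathered}
H(X)=w(X,JX),\qquad C(X,Y)=w(X,JY)-w(X,Y),\\
B(X,Y)=W[X\wedge JX,Y\wedge JY]=w(X,JY)+w(X,Y).
\end{gathered}
\end{equation}
The last equality is the Bianchi identity. The next estimate is the key to Theorem~\ref{thm:nonneg}. It is attained on $S^3\times S^3$.

\begin{thm}\label{thm:ring}
If $n=6$, then $\mathring W\ge-5\mu$ on $\mathcal S^2_-$.
\end{thm}

\begin{proof}
Let $h\in\mathcal S^2_-$. There is an adapted frame with $he_i=\lambda_ie_i$, $hf_i=-\lambda_if_i$ and $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. Put $C_{ij}=C(e_i,e_j)$, $G_i=H_i+\mu\ge0$, and
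\[
Q(t)=\sum_iG_it_i^2+2\sum_{i<j}C_{ij}t_it_j\qquad(t\in\mathbb R^3).
\]
Evaluating in this frame gives $|h|^2=2|\lambda|^2$ and $\langle\mathring Wh,h\rangle=2Q(\lambda)-2\mu|\lambda|^2$. So we must show that
\begin{equation}\label{eq:goal}
Q(\lambda)\ge-4\mu|\lambda|^2.
\end{equation}
We use two inequalities, valid for $t_1,t_2,t_3\ge0$.

First let $X=\sum\epsilon_i\sqrt{t_i}\,e_i$ with $\epsilon_i=\pm1$. Modulo forms of type $(2,0)+(0,2)$,
\[
X\wedge JX\equiv\sum_it_i\sigma_i+2\sum_{i<j}\epsilon_i\epsilon_j\sqrt{t_it_j}\,e_i\wedge f_j .
\]
Since $2w(e_i,f_j)=B_{ij}+C_{ij}$, averaging the bound $H(X)\ge-\mu|X|^4$ over the signs gives
\[
\sum_iH_it_i^2+\sum_{i<j}(4B_{ij}+2C_{ij})t_it_j\ge-\mu(t_1+t_2+t_3)^2.
\]
Put $a_i(t)=t_it_j+t_it_l-t_jt_l$. Then $\sum_ia_i(t)=\sum_{i<j}t_it_j$, and~\eqref{eq:rows} gives $4\sum_{i<j}B_{ij}t_it_j=-2\sum_ia_i(t)H_i$. Therefore
\begin{equation}\label{eq:Q3}
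Q(t)\ge2\sum_ia_i(t)G_i-4\mu\sum_{i<j}t_it_j .
\end{equation}

Next let $X_\pm=\sqrt{t_1}\,e_1\pm\sqrt{t_2}\,f_2$. Then $X_\pm\wedge JX_\pm\equiv t_1\sigma_1+t_2\sigma_2\mp2\sqrt{t_1t_2}\,e_1\wedge e_2$, so
\[
B(X_+,X_-)=H_1t_1^2+H_2t_2^2+2C_{12}t_1t_2 .
\]
The pairs $(X_+,X_-)$ and $(X_+,JX_-)$ span parallelograms of squared areas $4t_1t_2$ and $(t_1+t_2)^2$. By~\eqref{eq:HBC} we get $B(X_+,X_-)\ge-\mu(t_1^2+t_2^2+6t_1t_2)$, that is,
\begin{equation}\label{eq:Q2}
Q(t_1,t_2,0)\ge-6\mu t_1t_2 .
\end{equation}

If $\lambda_3=0$, then~\eqref{eq:goal} follows from~\eqref{eq:Q2}. If $a_3(\lambda)\ge0$, it follows from~\eqref{eq:Q3}, because $a_1(\lambda)\ge a_2(\lambda)\ge a_3(\lambda)$ and $\sum_{i<j}\lambda_i\lambda_j\le|\lambda|^2$.

It remains to treat $0<\lambda_3(\lambda_1+\lambda_2)<\lambda_1\lambda_2$. Put
\[
\theta=\frac{\lambda_3(\lambda_1+\frac12\lambda_2)}{\lambda_1\lambda_2},\qquad t=\bigl(\sqrt\theta\,\lambda_1,\ \sqrt\theta\,\lambda_2,\ \lambda_3/\sqrt\theta\bigr).
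\]
Then $\lambda_3/\lambda_2<\theta<1$, and
\[
Q(\lambda)=Q(t)+(1-\theta)\,Q(\lambda_1,\lambda_2,0)-(\theta^{-1}-1)\lambda_3^2\,G_3 .
\]
We have $t_1t_2=\lambda_1\lambda_3+\frac12\lambda_2\lambda_3$, $t_1t_3=\lambda_1\lambda_3$ and $t_2t_3=\lambda_2\lambda_3$. Hence $a_1(t),a_2(t)\ge0$ and $2a_3(t)=\lambda_2\lambda_3\ge\theta^{-1}\lambda_3^2$. When we insert~\eqref{eq:Q3} and~\eqref{eq:Q2}, every $G_i$ thus has a nonnegative coefficient and can be dropped. This leaves
\[
Q(\lambda)\ge-4\mu\sum_{i<j}t_it_j-6\mu(1-\theta)\lambda_1\lambda_2=-\mu\,(6\lambda_1\lambda_2+2\lambda_1\lambda_3+3\lambda_2\lambda_3).
\]
Now~\eqref{eq:goal} follows from the identity
\[
4|\lambda|^2-(6\lambda_1\lambda_2+2\lambda_1\lambda_3+3\lambda_2\lambda_3)=3(\lambda_1-\lambda_2)^2+(\lambda_1-\lambda_3)^2+(\lambda_2-\tfrac32\lambda_3)^2+\tfrac34\lambda_3^2.\qedhere
\]
\end{proof}

\section{Weitzenb\"ock formulas and the canonical connection}\label{sec:weit}

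We recall the canonical connection; see for example~\cite[Section 2]{MS}. It is $\nb_X=\nabla_X+A_X$, where $g(A_XY,Z)$ equals $\pm\frac12\psi^-(X,Y,Z)$ for $n=6$ and $\pm\frac13\varphi(X,Y,Z)$ for $n=7$. The signs are fixed by the conventions and play no role below. The $\mathrm{SU}(3)$- or $G_2$-structure is $\nb$-parallel, and so is $A$. Moreover $A_X\perp\g$ and, with $A_i=A_{e_i}$ for an orthonormal frame $e_1,\dots,e_n$,
\begin{equation}\label{eq:A}
|A_X|^2=c|X|^2,\qquad\sum_iA_i^2=-c\Id,\qquad c=\begin{cases}1,&n=6,\\ \frac23,&n=7.\end{cases}
\end{equation}
The curvature of $\nb$ is
\begin{equation}\label{eq:Rc}
R^c(X,Y)=R(X,Y)-[A_X,A_Y]+2A_{A_XY}.
\end{equation}
Its sectional curvature is $K(X,Y)-|A_XY|^2$, and its Ricci tensor is $(n-1-c)g$.

The next identity and Proposition~\ref{prop:nk3} are integrated forms of a known fact: harmonic forms are annihilated by the Laplacian of the canonical connection (compare~\cite{AS,MSe,SWW1}). We derive them from the formulas of~\cite{I} in order to fix the constants.

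\begin{prop}\label{prop:two}
Every harmonic $2$-form $\beta$ lies in $\g$ and satisfies
\[
\int_M|\nb\beta|^2+(2n-4+c)|\beta|^2+\langle\hat W\beta,\beta\rangle=0.
\]
Here $2n-4+c$ equals $9$ for $n=6$ and $\frac{32}3$ for $n=7$.
\end{prop}

\begin{proof}
By~\cite[Sections 4.3 and 5.6]{I}, $\beta\in\g$ and $\nabla^*\nabla\beta+(2n-4)\beta+\hat W\beta=0$. Since $\g$ annihilates the tensor $A$, we have $[\beta,A_X]=A_{\beta X}$. Hence, for every $\beta\in\g$,
\begin{equation}\label{eq:Abeta}
[A_i,\beta]\perp\g,\qquad\sum_i|[A_i,\beta]|^2=c|\beta|^2.
\end{equation}
As $\nabla_i\beta=\nb_i\beta-[A_i,\beta]$ and $\nb_i\beta\in\g$, it follows that $|\nabla\beta|^2=|\nb\beta|^2+c|\beta|^2$. Now pair the equation with $\beta$ and integrate.
\end{proof}

\section{Nearly $G_2$ manifolds}\label{sec:g2}

\subsection{$2$-forms}

Let $N_{1,1}=\frac{\mathrm{SU}(3)\times\mathrm{SU}(2)}{\mathrm U(1)\times\mathrm{SU}(2)}$ with its normal homogeneous nearly $G_2$ structure. Reductions of the holonomy of $\nb$ are classified in~\cite{Fr,MS}. For the one case that we need we give a direct argument.

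\begin{thm}\label{thm:g2b2}
Let $M$ be nearly $G_2$ with $\hat W\ge-\frac{32}3$ on $\Omega^2_{14}$. Then $b_2=0$ or $\widetilde M$ is isometric to $N_{1,1}$. If the inequality is strict, then $b_2=0$.
\end{thm}

\begin{proof}
Let $\beta\ne0$ be harmonic. By Proposition~\ref{prop:two}, the inequality cannot be strict and $\nb\beta=0$. So every $R^c(X,Y)$ lies in the centralizer $\mathfrak c$ of $\beta$ in $\g_2$.

Write $\beta=\sum\lambda_i\sigma_i$ in an adapted frame, with $\sum\lambda_i=0$. If no $\lambda_i$ vanished, then $\mathfrak c$ would annihilate the line $\ker\beta$. This is impossible because $\nb$ has Ricci tensor $\frac{16}3g$. So after scaling $\beta$, every point has an adapted frame in which $\beta=\sigma_1-\sigma_3$.

The $3$-plane $V=\ker\beta$ is associative. Its stabilizer in $\g_2$ contains $\mathfrak c$ and acts faithfully on $V^\perp$. The elements of $\g_2$ vanishing on $V$ form a copy of $\su(2)$ containing $\beta$. Therefore an element of $\mathfrak c$ is zero if it vanishes on $V^\perp$, and is a multiple of $\beta$ if it vanishes on $V$.

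We claim that an algebraic curvature tensor $E$ with values in $\mathfrak c$ is zero. Let $v,v'\in V$ and $x,x'\in V^\perp$. Pair symmetry gives $E(v,x)=0$. The Bianchi identity then gives $E(v,v')x=0$ and $E(x,x')v=0$. So $E(v,v')=0$ and $E(x,x')\in\mathbb R\beta$, which means that $E=t\,\beta\otimes\beta$. Since $\beta\wedge\beta\ne0$, the Bianchi identity forces $t=0$.

Now take two nearly $G_2$ manifolds with such a form $\beta$, and a point in each. Adapted frames give a linear isometry between the tangent spaces that preserves $\varphi$ and $\beta$. Any such isometry preserves $A$. By~\eqref{eq:Rc}, the difference of the two tensors $R^c$ is then an algebraic curvature tensor with values in $\mathfrak c$, so the isometry preserves $R^c$. Applied to $\nb$-parallel transport, this shows that $\nb R^c=0$.

The space $N_{1,1}$ is simply connected, has $b_2=1$, and satisfies the hypothesis (Section~\ref{sec:AW}). So the above applies to the pair $\widetilde M$, $N_{1,1}$. Both canonical connections are complete, since they have the Riemannian geodesics, and both have parallel torsion and curvature. By~\cite[Chapter VI, Theorem 7.8]{KN}, a linear isometry preserving torsion and curvature extends to an affine isomorphism. This is an isometry because the metrics are parallel.
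\end{proof}

\begin{thm}\label{thm:g2b2sec}
Let $M$ be nearly $G_2$. If $\Delta\le\frac{47}{15}$ or $10\Delta-4\delta\le38$, then $b_2=0$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:hat} or Proposition~\ref{prop:old} gives $\hat W\ge-\frac{32}3$. The space $N_{1,1}$ has planes of curvature $\frac19$ and $\frac{37}9$ (Section~\ref{sec:AW}), so it satisfies neither hypothesis.
\end{proof}

\subsection{$3$-forms}

By~\cite[Section 4.3]{I} (see also~\cite{AS,SWW2}), a nonzero harmonic $3$-form corresponds to a nonzero $h\in\mathcal S^2_0$ with
\begin{equation}\label{eq:g2h}
\nabla_ih_{ik}=0,\qquad(\nabla_ih_{jk})\varphi_{ijp}=-3h_{kp},\qquad\nabla^*\nabla h+10h+2\mathring Wh=0 .
\end{equation}
We insert the middle equation into the Bochner formula for the Codazzi operator, which is familiar from Koiso's work~\cite{Ko}.

\begin{prop}\label{prop:g23}
If $h\in\mathcal S^2_0$ satisfies~\eqref{eq:g2h}, then $\int_M\langle\mathring Wh,h\rangle\le-\frac{48}7\int_M|h|^2$.
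\end{prop}

\begin{proof}
Let $T_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$. Since $h$ is traceless and divergence-free, the Ricci identity gives
\[
\nabla_i\nabla_jh_{ik}=6h_{jk}+R_{ijuk}h_{iu}=7h_{jk}+(\mathring Wh)_{jk}.
\]
Integrating by parts and using the last equation in~\eqref{eq:g2h}, we get
\begin{equation}\label{eq:codazzi}
\int_M|T|^2=2\int_M|\nabla h|^2+7|h|^2+\langle\mathring Wh,h\rangle=-\int_M6|h|^2+2\langle\mathring Wh,h\rangle .
\end{equation}

We now bound $|T|$ from below. Let $U_{ijk}=\varphi_{ijp}h_{pk}$. The identity $\varphi_{ijk}\varphi_{abk}=\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}-\psi_{ijab}$ gives $|U|^2=6|h|^2$ and $U_{ijk}U_{jki}=-|h|^2$. The orthogonal projection of $U$ to $3$-forms is $U'_{ijk}=\frac13(U_{ijk}+U_{jki}+U_{kij})$. Hence
\[
|U'|^2=\langle U,U'\rangle=\tfrac43|h|^2,\qquad|U-U'|^2=\tfrac{14}3|h|^2.
\]
The cyclic sum of $T$ vanishes, so $T\perp U'$. By~\eqref{eq:g2h},
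\[
\langle T,U-U'\rangle=2(\nabla_ih_{jk})\varphi_{ijp}h_{pk}=-6|h|^2.
\]
The Cauchy--Schwarz inequality gives $|T|^2\ge\frac{54}7|h|^2$. Substituting this into~\eqref{eq:codazzi} proves the claim.
\end{proof}

\begin{thm}\label{thm:g2b3}
Let $M$ be nearly $G_2$. If $\mathring W>-\frac{48}7$ on $\mathcal S^2_0$, then $b_3=0$. In particular, $b_3=0$ if $\delta>\frac1{49}$ or $\Delta<\frac{83}{35}$.
\end{thm}

\begin{proof}
The first statement follows from Proposition~\ref{prop:g23}. For the second, Proposition~\ref{prop:old} gives $\mathring W\ge-7(1-\delta)$ and $\mathring W\ge-5(\Delta-1)$.
\end{proof}

\section{Nearly K\"ahler $6$-manifolds}\label{sec:nk}

\subsection{Preliminaries}

In this section $n=6$. Since $\psi^-$ has type $(3,0)+(0,3)$, we have $A_{JX}=A_XJ=-JA_X$. We use two known results. The first is due to Belgun--Moroianu~\cite{BM} and Nagy~\cite{Na}; see also~\cite[Theorem 1.1]{MS}.

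\begin{prop}\label{prop:hol}
If the holonomy algebra of $\nb$ is a proper subalgebra of $\su(3)$, then $\widetilde M$ is isometric to $\CP^3$, $F_{1,2}$ or $S^3\times S^3$.
\end{prop}

The second is the version of Bony's maximum principle proved by Brendle and Schoen.

\begin{prop}[{\cite[Proposition 4]{BS}}]\label{prop:bony}
Let $V_1,\dots,V_m$ be smooth vector fields on an open subset of $\mathbb R^N$. Let $u\ge0$ be a smooth function such that, for some constant $\Lambda>0$,
\[
\sum_jD^2u(V_j,V_j)\le\Lambda\Bigl(-\inf_{|\xi|\le1}D^2u(\xi,\xi)+|Du|+u\Bigr).
\]
Let $\gamma$ be a smooth path with $\gamma'(s)=\sum_j\phi_j(s)V_j(\gamma(s))$ for smooth functions $\phi_j$. If $u(\gamma(0))=0$, then $u$ vanishes along $\gamma$.
\end{prop}

\subsection{$2$-forms}

\begin{thm}\label{thm:nkb2}
If $\hat W\ge-9$ on $\Omega^2_8$, then $b_2=0$ or $\widetilde M$ is $\CP^3$ or $F_{1,2}$. Moreover, $b_2=0$ if $\hat W>-9$ on $\Omega^2_8$, or $\Delta\le\frac{13}4$, or $\Delta-2\delta<\frac72$.
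\end{thm}

\begin{proof}
Assume $\hat W\ge-9$ and let $\beta\ne0$ be harmonic. By Proposition~\ref{prop:two}, the inequality cannot be strict and $\nb\beta=0$. Since $\su(3)$ has trivial centre, Proposition~\ref{prop:hol} applies. The space $S^3\times S^3$ is excluded because $b_2(\widetilde M)>0$.

If $\Delta\le\frac{13}4$, then $\hat W\ge-9$ by Theorem~\ref{thm:hat}, while $\CP^3$ and $F_{1,2}$ have planes of curvature $4$ (Section~\ref{sec:homnk}). If $\Delta-2\delta<\frac72$, then $\hat W>-9$ by Proposition~\ref{prop:old}.
\end{proof}

\subsection{$3$-forms}

By~\cite[Sections 5.5 and 5.6]{I}, a nonzero harmonic $3$-form corresponds to a nonzero $h\in\mathcal S^2_-$ with $\nabla^*\nabla h+8h+2\mathring Wh=0$.

\begin{prop}\label{prop:nk3}
Such an $h$ satisfies $\int_M|\nb h|^2+10|h|^2+2\langle\mathring Wh,h\rangle=0$.
\end{prop}

\begin{proof}
We have $\nabla_ih=\nb_ih-[A_i,h]$. The first term anticommutes with $J$ and the second commutes with $J$, so they are orthogonal. The sum $\sum_iA_ihA_i$ does not depend on the frame, but it changes sign when each $e_i$ is replaced by $Je_i$. So it vanishes, and by~\eqref{eq:A},
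\[
\sum_i|[A_i,h]|^2=2\sum_i\tr(A_ihA_ih)-2\sum_i\tr(A_i^2h^2)=2|h|^2 .
\]
Thus $|\nabla h|^2=|\nb h|^2+2|h|^2$. Now pair the equation with $h$ and integrate.
\end{proof}

\begin{thm}\label{thm:nkb3}
If $\mathring W\ge-5$ on $\mathcal S^2_-$, then $b_3=0$ or $\widetilde M$ is $S^3\times S^3$. If the inequality is strict, then $b_3=0$.
\end{thm}

\begin{proof}
Suppose $b_3>0$. By Proposition~\ref{prop:nk3}, the inequality cannot be strict and there is a nonzero $\nb$-parallel $h\in\mathcal S^2_-$. Since $\su(3)$ acts irreducibly on $\mathbb R^6$, it fixes no nonzero traceless symmetric tensor. So Proposition~\ref{prop:hol} applies, and $b_3(\widetilde M)>0$ leaves only $S^3\times S^3$.
\end{proof}

\begin{thm}\label{thm:nonneg}
If $K\ge0$, then $b_3=0$ or $\widetilde M$ is $S^3\times S^3$. If $K>0$, then $b_3=0$.
\end{thm}

\begin{proof}
Take $\delta=\min K$. Theorem~\ref{thm:ring} gives $\mathring W\ge-5+5\delta$ on $\mathcal S^2_-$. Now apply Theorem~\ref{thm:nkb3}.
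\end{proof}

\begin{cor}\label{cor:hopf}
If $K\ge0$, then $\chi(M)\ge0$, with equality only if $\widetilde M$ is $S^3\times S^3$. If $K>0$, then $\chi(M)\ge2$.
\end{cor}

\begin{proof}
Since $b_1=0$, we have $\chi(M)=2+2b_2-b_3$. Finite quotients of $S^3\times S^3$ have $\chi=0$.
\end{proof}

Theorem~\ref{thm:nonneg} also shows that the inhomogeneous nearly K\"ahler metric of Foscolo and Haskins~\cite{FH} on the manifold $S^3\times S^3$ has planes of negative curvature.

\subsection{The Weyl tensor}

We now study the extrema of the holomorphic sectional curvature, as Berger~\cite{Be} and Mok--Zhong~\cite{MZ} did for K\"ahler--Einstein metrics. The use of Proposition~\ref{prop:bony} in the borderline case follows Brendle~\cite{Br}.

Regard $H$ from~\eqref{eq:HBC} as a function on the unit sphere bundle $SM$. The holomorphic sectional curvature is $1+H$. Let $\mathcal L$ be the horizontal Laplacian of $\nb$ on $SM$. Since $\nb J=0$,
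\[
\mathcal LH(X)=\sum_i(\nb^2_{e_i,e_i}W)(X,JX,JX,X).
\]
Fix a unit vector $X$ and define a symmetric endomorphism $S$ by $\langle SY,Z\rangle=W(Y,X,X,Z)$. Let $E=\{X,JX\}^\perp$ and let $S_E$ be the compression of $S$ to $E$. Then $SX=0$ and $SJX=H\,JX+v$ for some $v\in E$. Superscripts $+$ and $-$ denote the parts that commute and anticommute with $J$. Thus
\begin{equation}\label{eq:Spm}
2\langle S^+Y,Y\rangle=B(X,Y),\qquad2\langle S^-Y,Y\rangle=-C(X,Y).
\end{equation}

\begin{lemma}\label{lem:LH}
We have $\frac12\mathcal LH=6H-H^2-4|S_E^+|^2+2|S_E^-|^2-2|v|^2$.
\end{lemma}

\begin{proof}
Take $e_1=X$ and $e_2=JX$. Hamilton's formula for the Laplacian of the curvature of an Einstein metric (see~\cite{Br}) gives
\[
\sum_i(\nabla^2_{e_i,e_i}R)_{1221}=10R_{1221}-\mathcal Q(R),\qquad\mathcal Q(R)=R_{12pq}R_{12pq}+2R_{1p1q}R_{2p2q}-2R_{1p2q}R_{2p1q}.
\]
Since $R-W$ has constant curvature $1$ and $W$ is Ricci-flat, $\mathcal Q(R)=\mathcal Q(W)+10$. The K\"ahler symmetries and~\eqref{eq:Spm} give
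\begin{gather*}
W(X,JX,JY,Z)=2\langle S^+Y,Z\rangle,\qquad W_{1p1q}=-\langle Se_p,e_q\rangle,\\
W_{2p2q}=-\langle SJe_p,Je_q\rangle,\qquad W_{1p2q}=W_{2q1p}=\langle Se_p,Je_q\rangle.
\end{gather*}
So the first term of $\mathcal Q(W)$ is $4|S^+|^2$, and each of the other two contributes $2|S^+|^2-2|S^-|^2$. Hence
\begin{equation}\label{eq:LC}
\sum_i(\nabla^2_{e_i,e_i}W)_{1221}=10H-8|S^+|^2+4|S^-|^2.
\end{equation}

We pass to $\nb$. Write $\alpha_i=\ad A_i$, acting on $2$-forms. Since $\nb A=0$ and $A_XX=0$,
\[
\sum_i\nabla^2_{e_i,e_i}\hat W=\sum_i\Bigl(\nb^2_{e_i,e_i}\hat W-2[\alpha_i,\nb_i\hat W]+[\alpha_i,[\alpha_i,\hat W]]\Bigr).
\]
Evaluate the corresponding quadratic forms on $\sigma=X\wedge JX$. The form $\alpha_i\sigma$ has type $(2,0)+(0,2)$, so $\hat W$ and $\nb_i\hat W$ annihilate it. The middle term therefore contributes $0$, and the last contributes $2\sum_i\langle\alpha_i^2\hat W\sigma,\sigma\rangle$.

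The symmetric operator $\sum_i\alpha_i^2$ is $\mathrm{SU}(3)$-equivariant, so it preserves $\Omega^2_8$. By~\eqref{eq:Abeta} it equals $-\Id$ there. Thus the last term contributes $-2\langle\hat W\sigma,\sigma\rangle$, and the left side of~\eqref{eq:LC} equals $\mathcal LH-2H$. Substituting $|S^\pm|^2=\frac12H^2+|v|^2+|S_E^\pm|^2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:var}
Let $Y\in E$ be a unit vector and $X_t=\cos t\,X+\sin t\,Y$. At $t=0$,
\[
\tfrac d{dt}H(X_t)=4\langle v,JY\rangle,\qquad\tfrac{d^2}{dt^2}H(X_t)=4\bigl(2B(X,Y)+C(X,Y)-H(X)\bigr).
\]
\end{lemma}

\begin{proof}
Modulo $O(t^3)$ and forms of type $(2,0)+(0,2)$,
\[
X_t\wedge JX_t\equiv(1-t^2)\,X\wedge JX+2t\,X\wedge JY+t^2\,Y\wedge JY .
\]
Apply $W[\,\cdot\,]$ and use $2w(X,JY)=B(X,Y)+C(X,Y)$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $M$ be a compact nearly K\"ahler $6$-manifold.
\begin{itemize}
\item[(a)] $\widetilde M$ is one of $S^6$, $\CP^3$, $F_{1,2}$, $S^3\times S^3$ if and only if $K(X,Y)+K(X,JY)\ge\frac12$ whenever $X,JX,Y$ are orthonormal.
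\item[(b)] If $K(X,JX)\ge\frac25$ for all unit $X$, then $\widetilde M$ is $S^6$ or $\CP^3$.
\item[(c)] If $K\le\frac94$, or if $K(X,JX)\le2$ for all unit $X$, then $\widetilde M$ is $S^6$ or $S^3\times S^3$.
\end{itemize}
If the inequality in (b) or (c) is strict, then $M$ is the round sphere.
\end{thm}

\begin{proof}
Assume one of the four curvature inequalities. We will take $u=\max H-H$ or $u=H-\min H$ on $SM$. Let $\eps(X)\ge0$ be the least number such that $\frac{d^2}{dt^2}u(X_t)|_{t=0}\ge-\eps(X)$ for all unit $Y\in E$. We claim that
\begin{equation}\label{eq:claim}
\mathcal Lu\le O(\eps)+O(|du|),
\end{equation}
with uniform constants. All curvature quantities and $\eps$ are bounded, and $|v|=O(|du|)$ by Lemma~\ref{lem:var}.

For a unitary basis $Y_1,Y_2$ of $E$, put $B_i=B(X,Y_i)$ and $C_i=C(X,Y_i)$. Since $W$ is Ricci-flat, $B_1+B_2=-H$. Replacing $Y_i$ by $JY_i$ fixes $B_i$ and changes the sign of $C_i$.

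\medskip\noindent\emph{Step 1: the inequality in (a), or $K(X,JX)\le2$.}
Take $u=\max H-H$, and let $Y_1,Y_2$ be eigenvectors of $S_E^+$. Then $4|S_E^+|^2=2(B_1^2+B_2^2)$ by~\eqref{eq:Spm}, and Lemma~\ref{lem:LH} gives
\[
\tfrac12\mathcal LH+2|v|^2\ge6H-H^2-2(B_1^2+B_2^2)=\sum_{i=1}^2(H-2B_i)\bigl(B_i+\tfrac32\bigr).
\]
Lemma~\ref{lem:var}, applied to $Y_i$ and $JY_i$, gives $H-2B_i\ge-\eps/4$. The inequality in (a) says that $B_i+\frac32\ge0$. If instead $H\le1$, then
\[
B_1+\tfrac32=\tfrac32(1-H)+\tfrac12(H-2B_2)\ge-\eps/8,
\]
and likewise for $B_2$. In both cases the sum is at least $-O(\eps)$, which proves~\eqref{eq:claim}.

\medskip\noindent\emph{Step 2: the inequality in (b), or $K\le\frac94$.}
Take $u=H-\min H$ and write $m=-H(X)=B_1+B_2$. Let $Y_1,Y_2$ be eigenvectors of $S_E^-$, chosen so that $C_i\ge0$. Then $2|S_E^-|^2=C_1^2+C_2^2$ and $4|S_E^+|^2\ge2(B_1^2+B_2^2)$. Hence
\[
\tfrac12\mathcal Lu\le F:=C_1^2+C_2^2-2(B_1^2+B_2^2)-m^2-6m .
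\]
Put $p_i=2B_i+m$, so that $p_1+p_2=4m$. Lemma~\ref{lem:var}, applied to $JY_i$, gives
\begin{equation}\label{eq:Cp}
0\le C_i\le p_i+\eps/4 .
\end{equation}
In particular $p_i\ge-\eps/4$ and $m\ge-\eps/8$.

In case (b) we have $m\le\frac35$. Using $C_i^2\le p_i^2+O(\eps)$, we obtain
\[
F\le10m\bigl(m-\tfrac35\bigr)-p_1p_2+O(\eps)\le O(\eps).
\]

If $K\le\frac94$, then $B_i+C_i=2w(X,JY_i)\le\frac52$. Combining this with~\eqref{eq:Cp} gives
\[
C_i\le\tfrac25\bigl(p_i+\tfrac\eps4\bigr)+\tfrac35\bigl(\tfrac52-B_i\bigr)=\tfrac32+\tfrac15(B_i+2m)+\tfrac\eps{10}.
\]
Multiply this bound by~\eqref{eq:Cp} and sum over $i$:
\[
C_1^2+C_2^2\le6m+\tfrac25(B_1^2+B_2^2)+\tfrac95m^2+O(\eps).
\]
Thus $F\le-\frac45(B_1-B_2)^2+O(\eps)$. This proves~\eqref{eq:claim} in all cases.

\medskip\noindent\emph{Step 3: holonomy.}
In a relatively compact coordinate chart of $SM$, let $V_1,\dots,V_6$ be the $\nb$-horizontal lifts of a local orthonormal frame. Then
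\[
\mathcal Lu=\sum_jD^2u(V_j,V_j)+O(|Du|),\qquad\eps=O\Bigl(-\inf_{|\xi|\le1}D^2u(\xi,\xi)+|Du|\Bigr).
\]
By~\eqref{eq:claim} and Proposition~\ref{prop:bony}, the nonempty set $\{u=0\}$ is invariant under $\nb$-parallel transport.

Suppose the holonomy algebra is $\su(3)$. Since $\mathrm{SU}(3)$ is transitive on $S^5$, the function $H$ equals its extreme value on a whole fibre of $SM$. The mean of $H$ over any fibre is a multiple of the scalar curvature of $W$, so it is zero. The extreme value is therefore $0$. Thus $H$ has one sign and mean zero on every fibre, so $H\equiv0$. A K\"ahler curvature tensor is determined by its holomorphic sectional curvature, so $W=0$. Being orientable and even-dimensional, $M$ is then the round $S^6$.

Otherwise $\widetilde M$ is $\CP^3$, $F_{1,2}$ or $S^3\times S^3$ by Proposition~\ref{prop:hol}. We finish with the curvatures computed in Section~\ref{sec:homnk}. These three spaces, like $S^6$, satisfy the inequality in (a). The spaces $F_{1,2}$ and $S^3\times S^3$ have holomorphic planes of curvature $0$, which gives (b). The spaces $F_{1,2}$ and $\CP^3$ have holomorphic planes of curvature $4$, which gives (c). Finally, $\CP^3$ attains the bound in (b), and $S^3\times S^3$ attains both bounds in (c). This proves the last statement.
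\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Aloff--Wallach space $N_{1,1}$}\label{sec:AW}

This space has $b_2=1$. In~\cite[Section 6.1]{I} it is studied with Einstein constant $\frac{54}5$. There the least eigenvalue of $\hat W$ on $\Omega^2_{14}$ is computed to be $-\frac{96}5$, and planes of curvature $\frac15$ and $\frac{37}5$ are exhibited. To reach our normalization we rescale, which multiplies these numbers by $\frac59$, and change the sign of $\varphi$ if necessary. The least eigenvalue becomes $-\frac{32}3$, and the two curvatures become $\frac19$ and $\frac{37}9$. So the constant in Theorem~\ref{thm:g2b2} is optimal.

\subsection{The homogeneous nearly K\"ahler $6$-manifolds}\label{sec:homnk}

Each of $\CP^3$, $F_{1,2}$, $S^3\times S^3$ is a normal homogeneous space $G/L$ whose canonical homogeneous connection is $\nb$ (see~\cite{Bu,MS}). The isotropy algebra $\mathfrak l\subset\su(3)$ is $\mathfrak u(2)$, the diagonal subalgebra, and $\mathfrak{so}(3)$, respectively. Let $Z_\alpha$ be a basis of $\mathfrak l$ that is orthonormal for the bi-invariant metric, acting on the tangent space $\mathbb C^3$. For orthonormal $X,Y$ we have $|A_XY|^2=\frac14(1-\omega(X,Y)^2)$. So the curvature formula for normal homogeneous spaces reads
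\begin{equation}\label{eq:hom}
K(X,Y)=\tfrac14\bigl(1-\omega(X,Y)^2\bigr)+\Sigma,\qquad\Sigma=\sum_\alpha\langle Z_\alpha X,Y\rangle^2 .
\end{equation}
The Einstein condition gives $\sum_\alpha Z_\alpha^2=-4\Id$, which fixes the constants below.

By~\eqref{eq:hom}, $K\ge\frac14$ on planes with $\omega(X,Y)=0$. So all three spaces satisfy the inequality in Theorem~\ref{thm:rigid}(a), and $B_{ij}\ge-\frac32$ in every adapted frame. For $\beta=\sum\lambda_i\sigma_i\in\Omega^2_8$, equation~\eqref{eq:rows} then gives
\[
\langle\hat W\beta,\beta\rangle=4\sum_{i<j}B_{ij}(\lambda_i-\lambda_j)^2\ge-18\sum_i\lambda_i^2=-9|\beta|^2 .
\]
As $b_2(\CP^3)=1$, the constant $-9$ in Theorem~\ref{thm:nkb2} is optimal.

\medskip\noindent\emph{The space $\CP^3$.}
Here $\mathbb C^3=\mathbb C\oplus\mathbb C^2$. The algebra $\mathfrak l$ is spanned by $\sqrt{-1}\operatorname{diag}(2,-1,-1)$ and three anticommuting complex structures on $\mathbb C^2$. The condition $\sum Z_\alpha^2=-4\Id$ shows that these four elements are orthonormal. Write $\omega(X,Y)=a+b$ according to the splitting, and let $r\ge|b|$ be the area spanned by the $\mathbb C^2$-components of $X$ and $Y$. Then
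\[
\Sigma=(2a-b)^2+r^2\ge(2a-b)^2+b^2\ge\tfrac25(a+b)^2 .
\]
For $Y=JX$ we have $a+b=1$ and $r=b$. So the holomorphic sectional curvature is at least $\frac25$. It equals $\frac25$ at $a=\frac25$, and it equals $4$ at $a=1$.

\medskip\noindent\emph{The space $F_{1,2}$.}
For $X=\frac1{\sqrt3}(1,1,1)$ we have $\langle Z_\alpha X,JX\rangle=0$, because $Z_\alpha$ is diagonal and traceless. So $K(X,JX)=0$. For $X=(1,0,0)$ we have $K(X,Y)=\frac14$ for all unit $Y\perp X,JX$. So $K(X,JX)=5-1=4$.

\medskip\noindent\emph{The space $S^3\times S^3$.}
Write $X=x_1+\sqrt{-1}\,x_2$ and $Y=y_1+\sqrt{-1}\,y_2$ with $x_k,y_k\in\mathbb R^3$. Then
\[
\Sigma=2|x_1\times y_1+x_2\times y_2|^2\le2 .
\]
Hence $0\le K\le\frac94$, as found in~\cite[Section 6.2]{I}, and $K=\frac94$ when $X$ and $Y$ are real. The holomorphic sectional curvature is $8|x_1\times x_2|^2$, whose range is $[0,2]$. Theorem~\ref{thm:ring} gives $\mathring W\ge-5$ on $\mathcal S^2_-$. Since $b_3=2$, none of the conditions $\mathring W>-5$, $\delta>0$, $\Delta<\frac94$ for the vanishing of $b_3$ can be relaxed.

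\begin{thebibliography}{99}

\bibitem{AS} B.~Alexandrov and U.~Semmelmann, \emph{Deformations of nearly parallel $G_2$-structures}, Asian J. Math. 16 (2012), 713--744.

\bibitem{BM} F.~Belgun and A.~Moroianu, \emph{Nearly K\"ahler $6$-manifolds with reduced holonomy}, Ann. Global Anal. Geom. 19 (2001), 307--319.

\bibitem{Be} M.~Berger, \emph{Sur les vari\'et\'es d'Einstein compactes}, C. R. IIIe R\'eunion Math. Expression Latine (Namur, 1965), 1966, 35--55.

\bibitem{BK} J.-P.~Bourguignon and H.~Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 71--92.

\bibitem{Br} S.~Brendle, \emph{Einstein manifolds with nonnegative isotropic curvature are locally symmetric}, Duke Math. J. 151 (2010), 1--21.

\bibitem{BS} S.~Brendle and R.~Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008), 1--13.

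\bibitem{Bu} J.-B.~Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, arXiv:math/0612655.

\bibitem{FH} L.~Foscolo and M.~Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. 185 (2017), 59--130.

\bibitem{Fr} T.~Friedrich, \emph{$G_2$-manifolds with parallel characteristic torsion}, Differential Geom. Appl. 25 (2007), 632--648.

\bibitem{Gr} A.~Gray, \emph{Compact K\"ahler manifolds with nonnegative sectional curvature}, Invent. Math. 41 (1977), 33--43.

\bibitem{GFL} S.~Guo, E.~X.~Fang and J.~Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem{I} A.~Iliashenko, \emph{Betti numbers of nearly $G_2$ and nearly K\"ahler $6$-manifolds with Weyl curvature bounds}, arXiv:2303.18208.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

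\bibitem{Ko} N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978), 419--433.

\bibitem{LMP1} X.~Li, E.~Matinpour and P.~Petersen, \emph{Yau's pinching problem and vanishing of Betti numbers}, arXiv:2611.27950.

\bibitem{LMP2} X.~Li, E.~Matinpour and P.~Petersen, \emph{Upper intermediate Ricci curvature and vanishing of Betti numbers}, arXiv:2612.06093.

\bibitem{MZ} N.~Mok and J.-Q.~Zhong, \emph{Curvature characterization of compact Hermitian symmetric spaces}, J. Differential Geom. 23 (1986), 15--67.

\bibitem{MS} A.~Moroianu and P.~Schwahn, \emph{Submersion constructions for geometries with parallel skew torsion}, arXiv:2409.14421.

\bibitem{MSe} A.~Moroianu and U.~Semmelmann, \emph{The Hermitian Laplace operator on nearly K\"ahler manifolds}, Comm. Math. Phys. 294 (2010), 251--272.

\bibitem{MSW} A.~Moroianu, U.~Semmelmann and G.~Weingart, \emph{Quaternion-K\"ahler manifolds with non-negative quaternionic sectional curvature}, arXiv:2412.00385.

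\bibitem{Na} P.-A.~Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002), 481--504.

\bibitem{SS} K.~Sekigawa and T.~Sato, \emph{Nearly K\"ahler manifolds with positive holomorphic sectional curvature}, Kodai Math. J. 8 (1985), 139--156.

\bibitem{SWW1} U.~Semmelmann, C.~Wang and M.~Y.-K.~Wang, \emph{On the linear stability of nearly K\"ahler $6$-manifolds}, Ann. Global Anal. Geom. 57 (2020), 15--22.

\bibitem{SWW2} U.~Semmelmann, C.~Wang and M.~Y.-K.~Wang, \emph{Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds}, arXiv:2011.11965.

\end{thebibliography}

\end{document}
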